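\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,float}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cISC}{\texttt{cISC}}
\newcommand{\cIS}{\texttt{cIS}}
\newcommand{\Resample}{\texttt{Resample}}
\newcommand{\Move}{\texttt{Move}}
\newcommand{\FindRates}{\texttt{FindRates}}
\newcommand{\Estimate}{\texttt{Estimate}}
\newcommand{\BoxTest}{\texttt{BoxTest}}

\title{Optimal Hyperedge Estimation with Colorful Queries}
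\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a $d$-uniform hypergraph with $n$ vertices and an unknown number $m$
of hyperedges. An $s$-colorful query names $s$ disjoint vertex sets, and a
hyperedge qualifies if it lies in their union and meets each of them. Chanda,
Das, Ghosh and Mishra showed that, when a query returns a uniformly random
qualifying hyperedge,
$O_{s,d}(\eps^{-4}\log^2 n\log\log n\log^2(1/\eps))$ queries suffice to
estimate $m$ within a factor $1\pm\eps$.

We reduce this to $O_d(\log\log n+\eps^{-2})$ for every $1\le s\le d$, and
prove that it is optimal: the query complexity is
$\Theta_d(\log\log n+\min\{\eps^{-2},n^d\})$. The improvement in the
dependence on $n$ is exponential, and is new even for graphs.

We also settle, up to logarithmic factors, their open problem on the decision
oracle, which only says whether some hyperedge qualifies. For $s<d$ and
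constant $\eps$ its query complexity is
$\widetilde\Theta_d(n^{\lfloor k^2/4\rfloor/k})$, where $k=d-s+1$. For
$1<s<d$ the previous lower bound was $\widetilde\Omega_d(n^{1-1/k})$.
\end{abstract}

\paragraph{AI use statement.}
This manuscript, including its proofs, was produced by an AI system.

\tableofcontents

\section{Introduction}

Counting edges approximately is a standard test of what an oracle reveals
about a hidden graph or hypergraph
\cite{BHRRS18,CLW20,DLM22,DLM24,CDGM26a,CDGM26b}. In the \emph{hyperedge
estimation problem}, the input $G=(V,E)$ is $d$-uniform, its $n$ vertices are
known, and its $m$ hyperedges are hidden. Given $\eps\in(0,1/3)$, an algorithm
must output a \emph{$(1\pm\eps)$-approximation} of $m$, that is, a number
$\widehat m$ with $|\widehat m-m|\le\eps m$, with probability at least $2/3$.
Only queries are counted.

Chanda, Das, Ghosh and Mishra showed that conditional sampling solves this
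problem with polylogarithmically many queries, first for graphs \cite{CDGM26a}
and then for hypergraphs \cite{CDGM26b}. We determine how many such queries
are needed.

\subsection{Models and our results}

We use the oracles of \cite{CDGM26b}. Fix $1\le s\le d$. A query is a tuple
$(X_1,\dots,X_s)$ of pairwise disjoint subsets of $V$. A hyperedge
\emph{qualifies} if it lies in $\bigcup_iX_i$ and meets every $X_i$. The
\emph{$s$-colorful random certificate oracle} \cISC{} returns a uniformly
random qualifying hyperedge, using fresh randomness, or $\bot$ if there is
none. The \emph{$s$-colorful decision oracle} \cIS{} only says whether one
exists. Three questions remain after \cite{CDGM26b}; the last is posed in its
conclusion.

\begin{enumerate}
\item[\textbf{Q1.}] Is a polylogarithmic number of \cISC{} queries necessary?
\item[\textbf{Q2.}] What is the optimal number, and does it decrease as $s$
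grows?
\item[\textbf{Q3.}] How does the number of \cIS{} queries needed depend on $s$?
\end{enumerate}

Our main theorem answers \textbf{Q1} in the negative.

\begin{theorem}[Main upper bound]\label{thm:main}
For all $1\le s\le d$ and $\eps\in(0,1/3)$, there is a randomized algorithm
that always makes
\[
O_d(\log\log n+\eps^{-2})
\]
\cISC{} queries and, with probability at least $2/3$, outputs a
$(1\pm\eps)$-approximation of $m$ after only $O_d(\log\log m+\eps^{-2})$
queries.
\end{theorem}

Both terms are necessary, even if the algorithm may condition on an arbitrary
family of $d$-sets.

\begin{theorem}\label{thm:lower}
Let $1\le s\le d$, $\eps\in(0,1/3)$, and let $N\le\binom nd$ be sufficiently
large. Hyperedge estimation on hypergraphs with at most $N$ hyperedges
requires $\Omega(\log\log N+\min\{\eps^{-2},N\})$ \cISC{} queries in the
worst case.
\end{theorem}

One query to either oracle decides whether a given $d$-set is a hyperedge, so
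$\binom nd$ queries always suffice. Hence the answer to \textbf{Q2} is
$\Theta_d(\log\log n+\min\{\eps^{-2},n^d\})$, for every $s$. Without
certificates, each additional color saves a polynomial factor. The next
theorem answers \textbf{Q3}.

\begin{theorem}\label{thm:decision}
Let $1\le s<d$, $\eps\in(0,1/3)$, $k=d-s+1$ and
$\beta=\lfloor k^2/4\rfloor/k$. Hyperedge estimation requires
$\Omega_d(n^\beta)$ \cIS{} queries, and can be solved with
$O_d(\eps^{-2}n^\beta\log^{3d+6}n)$ \cIS{} queries.
\end{theorem}

\subsection{Comparison with prior work}

Table~\ref{tab:compare} lists the closest results. We regard $d$ as fixed, as
does \cite{CDGM26b}. The constant in Theorem~\ref{thm:main} is $2^{O(d^4)}$.
We have not optimized it, and it is larger than the $2^{O(d)}$ implicit in
\cite{CDGM26b}.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
Oracle & Setting & Query complexity & Reference\\
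\midrule
\cISC & $s=1$, $d=2$ & $O(\eps^{-2}\log^2m\log\log m)$ & \cite{CDGM26a}\\
\cISC & $1\le s\le d$ & $O_d(\eps^{-4}\log^2n\log\log n\log^2(1/\eps))$
 & \cite{CDGM26b}\\
\cISC & $1\le s\le d$ & $\widetilde O_d(\eps^{-2}\log^7n\log\log n)$
 & \cite{CDGM26b}\\
\cISC & $1\le s\le d$ & $\Theta_d(\log\log n+\min\{\eps^{-2},n^d\})$
 & Theorems~\ref{thm:main}, \ref{thm:lower}\\
\midrule
\cIS & $s=d$ & $\log^{\Theta(d)}n$ & \cite{DLM22,DLM24}\\
\cIS & $s=1$ & $\widetilde\Theta_d(n^{\lfloor d^2/4\rfloor/d})$
 & \cite{CLW20,DLM24}\\
\cIS & $1\le s<d$ & $\widetilde\Omega_d(n^{1-1/k})$ & \cite{CDGM26b}\\
\cIS & $1\le s<d$ & $\widetilde\Theta_d(n^{\lfloor k^2/4\rfloor/k})$
 & Theorem~\ref{thm:decision}\\
\bottomrule
\end{tabular}
\caption{Bounds for hyperedge estimation. Here $k=d-s+1$, tildes hide
logarithmic factors, and $\eps$ is constant in the \cIS{} rows.}
\label{tab:compare}
\end{table}

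For $s=1$, the exponent in Theorem~\ref{thm:decision} is due to Chen, Levi and
Waingarten \cite{CLW20} for graphs and to Dell, Lapinskas and Meeks
\cite{DLM24} in general. The new range is $1<s<d$. The theorem shows that the
exponent $1-1/k$ of \cite{CDGM26b} is tight exactly when $k\in\{2,3\}$. Our
proof adapts the planted instances of \cite{DLM24}, and the random boxes and
coarse-to-fine reduction of \cite{DLM22}.

\subsection{Connections to related areas}

\paragraph{Unrestricted Conditional Sampling:}
When arbitrary subsets of a universe may be queried, doubly logarithmic bounds
for estimating the size of a hidden set are known \cite{RT16,FJOPS16}. This is
our case $d=1$. Adar, Fischer and Levi \cite{AFL25} estimate the mass of a
typical element of a distribution on $[N]$ with
$O(\log\log N)+\widetilde O(\eps^{-4})$ conditional samples. From their work
we take the idea of comparing one element with a random filter, searching for
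the rate of the filter, and disregarding heavier elements. When $s=d$, one can
fix the vertices of a hyperedge one at a time and apply their estimator to the
resulting marginals. For $s<d$ the oracle does not provide this conditioning.

Lower bounds of order $\log\log N$ for conditional sampling appear in
\cite{CKM22,AFL25}, and \cite{CKM22} also proves
$\Omega(\eps^{-2}/\log(1/\eps))$ for support size. The first term of
Theorem~\ref{thm:lower} is essentially the bound of \cite{AFL25}. We give a
short proof for our oracle.

\paragraph{Free Energy Estimation:}
The identity behind our final estimator is Bennett's acceptance ratio
\cite{Ben76}, applied to forward and reverse paths as by Crooks \cite{Cro00}
and Neal \cite{Nea05}. Our critical rates resemble the covering schedules of
Harris and Kolmogorov \cite{HK20}, who assume a sampler for each Gibbs
distribution. We have no such sampler, and our Markov chains need not mix
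quickly. The main new step is to show that the two path distributions
nevertheless overlap (Lemma~\ref{lem:overlap}). It uses spread families, a
notion from the study of thresholds \cite{FKNP21}.

\subsection{Notations}

We write $[t]=\{1,\dots,t\}$ and call hyperedges simply edges. Logarithms are
in base $2$, and $\log\log m$ is read as $1$ when $m\le4$. For $X\subseteq V$,
let $E(X)$ be the set of edges inside $X$ and $m(X)=|E(X)|$. The number of
edges containing $T$ is $\deg(T)$, so $\deg(\emptyset)=m$. The random set
$V_p$ contains each vertex independently with probability $p$, and
\[
Z_U(p)=\E[m(V_p\cup U)]=\sum_{h\in E}p^{|h\setminus U|}.
\]
For positive random variables $z_1,\dots,z_t$, not necessarily independent,
two applications of Jensen's inequality give
\begin{equation}\label{eq:jensen}
\E\Big[\prod_i\frac1{z_i}\Big]\ge\exp\Big(-\sum_i\E[\ln z_i]\Big)
\ge\prod_i\frac1{\E[z_i]}.
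\end{equation}

\subsection{Organization of the paper}

Section~\ref{sec:overview} explains the ideas. Sections~\ref{sec:rates}
and~\ref{sec:full} prove Theorem~\ref{thm:main}. Section~\ref{sec:decision}
gives the algorithm of Theorem~\ref{thm:decision}, and Section~\ref{sec:lower}
contains all lower bounds. Section~\ref{sec:applications} treats sampling, and
Section~\ref{sec:conclusion} lists open problems.

\section{Technical Overview}\label{sec:overview}

\subsection{Upper Bounds}

\paragraph{Why subsampling alone is not enough.}
The algorithm of \cite{CDGM26b} halves the vertex set up to about $\log n$
times and estimates the loss at each level. To go faster, we must skip almost
all levels. However, the rate at which edges disappear from $V_p$ does not
determine $m$. A matching survives down to $p\approx m^{-1/2}$, whereas a star
of any size vanishes with probability at least $1-p$.

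\paragraph{Critical rates.}
We draw one random edge $e$, the \emph{anchor}, and put it in every query. The
expected number of edges of $V_p\cup e$ that contain $T\subseteq e$ is
$\deg(T)p^{d-|T|}$. As $p$ decreases, the largest of these monomials changes
at $d$ rates $\rho_1\ge\dots\ge\rho_d$, counted with multiplicity, and their
product is exactly $1/m$. For most anchors, and for $p$ away from these rates,
a random edge of $V_p\cup e$ usually meets $e$ in $|\{j:\rho_j>p\}|$ vertices.
Binary search on $\log(1/p)$ therefore finds all the rates, up to constant
factors, with $O_d(\log\log m)$ queries.

\paragraph{Two walks of length $d$.}
From an edge $f$, move to a random edge of $V_p\cup e\cup f$. This chain is
reversible with respect to the weights $p^{|f\setminus e|}$. We take one step
at each critical rate, either inward from a uniform edge or outward from $e$.
Reversibility expresses $m$ exactly through the expectations of two bounded
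scores, one for each walk. Both expectations are $\Omega_d(1)$, so
$O_d(\eps^{-2})$ walks suffice.

\paragraph{Decision queries.}
We look for an edge with one vertex in each of $d$ random sets of different
densities. The $s-1$ sparsest sets receive their own colors. The other $k$
sets share the last color, after being cut into pieces whose density is at
most the geometric mean of their densities. This keeps the number of unwanted
edges small, and there are only $O_d(n^\beta)$ combinations of pieces.

\subsection{Lower Bounds}

For \cISC{} we use a random hypergraph of unknown density. A query reveals
about one bit on the order of magnitude of the density, and it can be answered
while exposing at most one new edge. These facts give the two terms of
Theorem~\ref{thm:lower}. For \cIS{} we add to a random hypergraph all $d$-sets
containing a hidden set of $\lfloor k/2\rfloor$ vertices. A negative answer
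that excludes many candidates for this set also certifies many non-edges, and
the expected total number of certified non-edges is small.

\section{Finding the Critical Rates}\label{sec:rates}

In this section $m\ge1$. We use the constants
\[
\alpha=\frac{2^{-d}}{100},\qquad K=\frac{2\cdot10^4\cdot2^d}{\alpha},
\qquad\Lambda=K^{200d}.
\]

\subsection{Procedure to resample a hyperedge}

The first procedure lets us treat all values of $s$ alike.

\begin{algorithm}[H]
\caption{\Resample$(X,f)$}
\begin{algorithmic}[1]
\Require A set $X\subseteq V$ and an edge $f\in E(X)$.
\Ensure An edge of $E(X)$.
\For{$5s^d$ rounds}
\State Draw $\chi:X\to[s]$ uniformly, conditioned on $\chi(f)=[s]$.
\State $f\gets\cISC(\chi^{-1}(1),\dots,\chi^{-1}(s))$.
\EndFor
\State \Return $f$
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Correctness of \Resample]\label{lem:resample}
The transition matrix $Q_X$ of $\Resample(X,\cdot)$ is symmetric. For every
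$t\ge1$, all entries of $Q_X^t$ are at least $(1-100^{-t})/m(X)$. In
particular, each row of $Q_X^t$ is within total variation distance $100^{-t}$
of uniform.
\end{lemma}

\begin{proof}
Call $f$ colorful if $\chi(f)=[s]$. The number $\Gamma$ of colorings that make
$f$ colorful does not depend on $f$. If $m_\chi$ is the number of colorful
edges in $E(X)$, one round has transition matrix
\[
H(f,g)=\frac1\Gamma\sum_{\chi:\ f,g\text{ colorful}}\frac1{m_\chi},
\]
which is symmetric. Fix a bijection from $g\setminus f$ to $f\setminus g$.
Given the colors on $f$, with probability at least $s^{-d}$ each vertex of
$g\setminus f$ gets the color of its image, and then $g$ is colorful. Thus
$H(f,g)\ge s^{-d}/m(X)$.

Let $\Pi$ have all entries $1/m(X)$. Then $H=s^{-d}\Pi+(1-s^{-d})R$ for a
doubly stochastic matrix $R$. Since $\Pi R=R\Pi=\Pi$, all entries of $H^\ell$
are at least $(1-(1-s^{-d})^\ell)/m(X)$. Take $\ell=5s^dt$ and use
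$\exp(-5)<1/100$.
\end{proof}

Fix an anchor $e\in E$. For $p\in(0,1)$, the procedure $\Move_p(f)$ draws a
fresh $V_p$ and returns $\Resample(V_p\cup e\cup f,f)$. Let $P_p$ be its
transition matrix on $E$.

\begin{lemma}[Correctness of \Move]\label{lem:move}
For all $f,g\in E$,
\[
p^{|f\setminus e|}P_p(f,g)=p^{|g\setminus e|}P_p(g,f)
\qquad\text{and}\qquad
P_p(f,g)\ge\frac{p^{|g\setminus e|}}{2Z_{e\cup f\cup g}(p)}.
\]
\end{lemma}

\begin{proof}
Summing over the value $X$ of $V_p\cup e\cup f$ gives
\[
p^{|f\setminus e|}P_p(f,g)=\sum_{X\supseteq e\cup f\cup g}
p^{|X\setminus e|}(1-p)^{n-|X|}Q_X(f,g),
\]
which is symmetric in $f$ and $g$. Next, $g\subseteq V_p\cup e\cup f$ with
probability at least $p^{|g\setminus e|}$. Given this event, the set is
distributed as $V_p\cup e\cup f\cup g$. By Lemma~\ref{lem:resample}, $g$ is
then returned with probability at least
$0.99\,\E[1/m(V_p\cup e\cup f\cup g)]$. Apply \eqref{eq:jensen}.
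\end{proof}

\subsection{Critical rates and typical hyperedges}

For $T\subseteq e$ and $p>0$, put
\[
w_T(p)=\deg(T)\,p^{d-|T|},\qquad\Phi(p)=\max_{T\subseteq e}w_T(p).
\]
We call $T$ \emph{dominant at $p$} if $w_T(p)=\Phi(p)$.

\begin{lemma}[Critical rates]\label{lem:rates}
There are numbers $1\ge\rho_1\ge\dots\ge\rho_d\ge1/m$, the \emph{critical
rates} of $e$, with the following properties.
\begin{enumerate}
\item[(i)] $m=\prod_j\rho_j^{-1}$.
\item[(ii)] The set $\emptyset$ is dominant at $\rho_1$, and $e$ is dominant
at $\rho_d$.
\item[(iii)] Suppose that $0<p'<p<p''$, that no $\rho_j$ lies in $(p',p'')$,
and that $T$ is dominant at $p$. Then $|T|=|\{j:\rho_j>p\}|$, and $T$ is
dominant throughout $[p',p'']$.
\end{enumerate}
\end{lemma}

\begin{proof}
As a function of $\ln p$, $\ln\Phi$ is convex and piecewise linear with
integer slopes. Moreover $\Phi(p)=1$ for $p\le1/m$, and $\Phi(p)=mp^d$ for
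$p\ge1$. List the values of $p$ at which the slope jumps, each with
multiplicity equal to its jump. This gives $d$ numbers in $[1/m,1]$ with
\[
\Phi(p)=\prod_{j=1}^d\max\{1,p/\rho_j\}.
\]
Setting $p=1$ gives (i), and setting $p=\rho_1$ and $p=\rho_d$ gives (ii). In
(iii), $\ln\Phi$ is linear in $\ln p$ on the interval, with slope
$d-|\{j:\rho_j>p\}|$. The linear function $\ln w_T$ lies below it and touches
it at an interior point, so the two coincide on the interval.
\end{proof}

The number of surviving edges that contain a dominant set need not be
concentrated. We therefore pass to a subfamily. For $T\subseteq f\in E$, let
\[
\theta_T(f)=\max_{\emptyset\ne R\subseteq f\setminus T}
\left(\frac{\deg(T\cup R)}{\deg(T)}\right)^{1/|R|},
\]
with $\theta_f(f)=0$. For $T\subseteq e$, let
$\cF_T(e)=\{f\in E:T\subseteq f,\ \theta_T(f)\le\theta_T(e)\}$. These families
appear only in the analysis.

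\begin{definition}[Typical hyperedge]
An edge $e$ is \emph{typical} if $|\cF_T(e)|\ge\alpha\deg(T)$ for all
$T\subseteq e$.
\end{definition}

\begin{lemma}\label{lem:typical}
At least $0.99m$ edges are typical.
\end{lemma}

\begin{proof}
Fix $T$, and consider the edges $e\supseteq T$ with
$|\cF_T(e)|<\alpha\deg(T)$. If there are any, let $e^*$ be one that maximizes
$\theta_T$. All of them belong to $\cF_T(e^*)$, so there are at most
$\alpha\deg(T)$ of them. Summing over $T\subseteq V$, at most
$\alpha\sum_T\deg(T)=\alpha2^dm=m/100$ edges are not typical.
\end{proof}

\begin{lemma}[Spread lemma]\label{lem:spread}
Let $e$ be typical, let $T$ be dominant at $p$, and let $f$ be uniform in
$\cF_T(e)$. Then $\Pr[R\subseteq f]\le p^{|R|}/\alpha$ for every
$R\subseteq V\setminus T$.
\end{lemma}

\begin{proof}
For $R'\subseteq e\setminus T$, the inequality $w_{T\cup R'}(p)\le w_T(p)$
says that $\deg(T\cup R')\le p^{|R'|}\deg(T)$. Hence $\theta_T(e)\le p$. We
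may assume that $R$ is nonempty and lies in some $g\in\cF_T(e)$. Then
$\deg(T\cup R)\le\theta_T(g)^{|R|}\deg(T)\le p^{|R|}\deg(T)$. Divide by
$|\cF_T(e)|\ge\alpha\deg(T)$.
\end{proof}

\begin{lemma}\label{lem:slope}
Let $e$ be typical and $p\in(0,1)$, and suppose that no critical rate lies in
$(p/K,Kp)$. With probability at least $11/12$, the edge $\Move_p(e)$ meets $e$
in exactly $t=|\{j:\rho_j>p\}|$ vertices.
\end{lemma}

\begin{proof}
Let $X=V_p\cup e$ and let $T$ be dominant at $p$. By
Lemma~\ref{lem:rates}(iii), $|T|=t$ and $T$ is dominant throughout $[p/K,Kp]$.

We first bound $m(X)$ from below. Let $Y\le m(X)$ count the $f\in\cF_T(e)$
with $f\setminus T\subseteq V_p$. Its mean is
$\mu=|\cF_T(e)|p^{d-t}\ge\alpha\Phi(p)$. Let $f,f'$ be independent and uniform
in $\cF_T(e)$. By Lemma~\ref{lem:spread} at rate $p/K$,
\[
\frac{\Var Y}{\mu^2}=\E\big[p^{-|(f\cap f')\setminus T|}\big]-1
\le\E_f\sum_{\emptyset\ne R\subseteq f\setminus T}
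p^{-|R|}\Pr_{f'}[R\subseteq f']\le\frac{2^d}{\alpha K}.
\]
Chebyshev's inequality gives $m(X)\ge\alpha\Phi(p)/2$ with probability at
least $0.99$.

Next, let $Y'$ count the $g\in E(X)$ with $|g\cap e|\ne t$. If $S\subseteq e$
and $|S|\ne t$, then $w_S/w_T$ is a monomial with a nonzero integer exponent.
It is at most $1$ at both $p/K$ and $Kp$, so it is at most $1/K$ at $p$. Thus
\[
\E[Y']\le\sum_{S\subseteq e:\ |S|\ne t}w_S(p)\le2^d\Phi(p)/K.
\]
Markov's inequality gives $Y'\le\alpha\Phi(p)/200$ with probability at least
$0.99$.

When both events hold, $Y'\le m(X)/100$. By Lemma~\ref{lem:resample}, the
output is then counted by $Y'$ with probability at most $0.02$. The total
error is at most $0.04$.
\end{proof}

\subsection{Procedure to find the critical rates}

We use the noisy binary search of Feige, Raghavan, Peleg and Upfal
\cite{FRPU94}, on an unbounded range as in \cite{BY76}.
Appendix~\ref{app:search} proves the version we need.

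\begin{lemma}[Noisy search]\label{lem:search}
Let $x$ be an unknown positive integer and $\delta\in(0,1)$. Suppose each
question ``is $x\le i$?'', with $i\ge1$, is answered correctly with
probability at least $11/12$, given the past. Then $x$ can be found with
probability at least $1-\delta$, using $O(\log(2x/\delta))$ questions in
expectation.
\end{lemma}

\begin{algorithm}[H]
\caption{\FindRates$(e)$}
\begin{algorithmic}[1]
\Require An anchor $e\in E$.
\Ensure Rates $r_1,\dots,r_d\in(0,1)$.
\State Draw $\xi\in[0,1)$ uniformly, and write $p_i=\Lambda^{\xi-i}$.
\For{$j=1$ to $d$}
\State Run Lemma~\ref{lem:search} with $\delta=\frac1{100d}$, answering
``is $x\le i$?'' with yes iff $|\Move_{p_i}(e)\cap e|\ge j$.
\State $r_j\gets p_x$, where $x$ is the result of the search.
\EndFor
\State \Return $r_1,\dots,r_d$
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Correctness of \FindRates]\label{lem:find}
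Let $e$ be typical. With probability at least $0.97$, \FindRates{} stops after
$O_d(\log\log m)$ queries and its output satisfies
\begin{equation}\label{eq:close}
\rho_j/\Lambda\le r_j\le\rho_j\qquad\text{for all }j\in[d].
\end{equation}
\end{lemma}

\begin{proof}
If $\rho_j\in(p_i/K,Kp_i)$ for some $i$, then $\xi-\log_\Lambda\rho_j$ is
within $1/(200d)$ of an integer. With probability at least $0.99$ this happens
for no $j$. Fix such a $\xi$.

Let $x_j=\min\{i\ge1:p_i<\rho_j\}$. Since $\rho_j\ge1/m$, we have
$x_j\le2+\log m$. Since $p_0\ge1$, we have
$p_{x_j}<\rho_j\le p_{x_j-1}=\Lambda p_{x_j}$. Now $x_j\le i$ holds exactly
when at least $j$ critical rates exceed $p_i$. By Lemma~\ref{lem:slope}, the
$j$th search therefore satisfies the hypothesis of Lemma~\ref{lem:search} with
$x=x_j$. All $d$ searches succeed with probability at least $0.99$. By
Markov's inequality, they use $O_d(\log\log m)$ queries with probability at
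least $0.99$.
\end{proof}

\section{Hyperedge Estimation with Random Certificates}\label{sec:full}

Fix an anchor $e$ and rates $r_1,\dots,r_d\in(0,1)$, and put
$M=\prod_jr_j^{-1}$. Under \eqref{eq:close}, Lemma~\ref{lem:rates}(i) gives
$m\le M\le\Lambda^dm$. We now refine this estimate.

\subsection{Inward and outward walks}

The \emph{inward walk} from $f_0$ sets $f_j=\Move_{r_j}(f_{j-1})$ for
$j=1,\dots,d$. The \emph{outward walk} starts at $f_d=e$ and sets
$f_{j-1}=\Move_{r_j}(f_j)$ for $j=d,\dots,1$. A \emph{path} is a sequence of
edges $\omega=(f_0,\dots,f_d)$ with $f_d=e$. Its probabilities under the
inward walk from a uniform edge and under the outward walk are, respectively,
\[
F(\omega)=\frac1m\prod_{j=1}^dP_{r_j}(f_{j-1},f_j),\qquad
B(\omega)=\prod_{j=1}^dP_{r_j}(f_j,f_{j-1}).
\]
Lemma~\ref{lem:move} gives
\begin{equation}\label{eq:reverse}
mF(\omega)=W(\omega)B(\omega),\qquad\text{where}\quad
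W(\omega)=\prod_{j=1}^dr_j^{\,|f_j\setminus e|-|f_{j-1}\setminus e|}.
\end{equation}
The algorithm can compute $W(\omega)$ without queries.

\begin{lemma}[Overlap lemma]\label{lem:overlap}
If $e$ is typical and \eqref{eq:close} holds, then
\[
\sum_\omega\min\{F(\omega),B(\omega)\}\ge
c:=\left(\frac{\alpha^3}{2(6\Lambda)^d}\right)^d.
\]
\end{lemma}

\begin{proof}
Let $T_0=\emptyset$ and $T_d=e$. For $0<j<d$, choose $T_j$ dominant at both
$\rho_j$ and $\rho_{j+1}$. This is trivially possible if the two rates are
equal, and possible by Lemma~\ref{lem:rates}(iii) otherwise. Together with
Lemma~\ref{lem:rates}(ii), this makes both $T_{j-1}$ and $T_j$ dominant at
$\rho_j$, for every $j\in[d]$.

Let $\mathcal P=\cF_{T_0}(e)\times\dots\times\cF_{T_d}(e)$. The last factor is
$\{e\}$, so $\mathcal P$ consists of paths. With $D=\prod_{j=0}^d\deg(T_j)$,
typicality gives $|\mathcal P|\ge\alpha^dD$.

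For $\omega\in\mathcal P$, put $z_j=Z_{e\cup f_{j-1}\cup f_j}(\rho_j)$. We
have $|f_j\setminus e|\le d-|T_j|$, and $Z_U$ is nondecreasing. So
Lemma~\ref{lem:move} and \eqref{eq:close} give
\[
P_{r_j}(f_{j-1},f_j)\ge\frac{\rho_j^{d-|T_j|}}{2\Lambda^dz_j}
=\frac{\Phi(\rho_j)}{2\Lambda^dz_j\deg(T_j)},
\qquad
P_{r_j}(f_j,f_{j-1})\ge\frac{\Phi(\rho_j)}{2\Lambda^dz_j\deg(T_{j-1})},
\]
the second bound by the same argument with $T_{j-1}$. As $\deg(T_0)=m$ and
$\deg(T_d)=1$, it follows that
\begin{equation}\label{eq:path}
\min\{F(\omega),B(\omega)\}\ge
\frac1D\prod_{j=1}^d\frac{\Phi(\rho_j)}{2\Lambda^dz_j}.
\end{equation}

Now let $\omega$ be uniform in $\mathcal P$, so that its coordinates are
independent. For every $h\in E$,
\[
\rho_j^{|h\setminus(e\cup f_{j-1}\cup f_j)|}\le
\sum_{h\setminus e=R_0\sqcup R_1\sqcup R_2}
\rho_j^{|R_0|}\,\mathbf 1[R_1\subseteq f_{j-1}]\,\mathbf 1[R_2\subseteq f_j].
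\]
The sets $R_1,R_2$ are disjoint from $e$, so Lemma~\ref{lem:spread} applies to
both at rate $\rho_j$. Each of the at most $3^d$ summands thus has mean at
most $\rho_j^{|h\setminus e|}/\alpha^2$. Summing over $h$, and grouping the
edges by $h\cap e$, we get
\[
\E[z_j]\le\frac{3^d}{\alpha^2}\sum_{h\in E}\rho_j^{|h\setminus e|}
\le\frac{3^d}{\alpha^2}\sum_{T\subseteq e}w_T(\rho_j)
\le\frac{6^d}{\alpha^2}\Phi(\rho_j).
\]
Finally, sum \eqref{eq:path} over $\mathcal P$ and apply \eqref{eq:jensen}:
\[
\sum_{\omega\in\mathcal P}\min\{F(\omega),B(\omega)\}
\ge\alpha^d\prod_{j=1}^d\frac{\Phi(\rho_j)}{2\Lambda^d\,\E[z_j]}\ge c.
\qedhere
\]
\end{proof}

The \emph{score} of an inward walk is $\min\{1,M/W(\omega)\}$ if it ends at
$e$, and $0$ otherwise. The score of an outward walk is
$\min\{1,W(\omega)/M\}$. Let $a$ be the expected score of the inward walk from
a uniform edge, and $b$ that of the outward walk.

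\begin{lemma}\label{lem:scores}
If $e$ is typical and \eqref{eq:close} holds, then $m=Mb/a$ and
$a,b\ge\tau:=c\Lambda^{-d}$.
\end{lemma}

\begin{proof}
By \eqref{eq:reverse},
\[
ma=\sum_\omega\min\{mF(\omega),MB(\omega)\}=Mb.
\]
Since $M\ge m$, Lemma~\ref{lem:overlap} shows that the sum is at least $mc$.
Hence $a\ge c$ and $b\ge cm/M\ge\tau$.
\end{proof}

\subsection{Procedure to estimate the number of hyperedges}

\begin{algorithm}[H]
\caption{\Estimate$(\eps)$}
\begin{algorithmic}[1]
\Require \cISC{} access to $G$, and $\eps\in(0,1/3)$.
\Ensure An estimate of $m$.
\State Query the color classes of $5s^d$ independent uniform colorings
$V\to[s]$.
\State If every answer is $\bot$, \Return $0$. Otherwise let $f$ be a returned
edge.
\State $e\gets\Resample(V,f)$.
\State $(r_1,\dots,r_d)\gets\FindRates(e)$; \ $M\gets\prod_jr_j^{-1}$; \
$u_0\gets e$.
\For{$i=1$ to $t=\lceil3200/(\tau\eps)^2\rceil$}
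\State $u_i\gets\Resample(V,u_{i-1})$.
\State $a_i\gets$ the score of a fresh inward walk from $u_i$.
\State $b_i\gets$ the score of a fresh outward walk.
\EndFor
\State $\widehat a\gets\frac1t\sum_ia_i$; \ $\widehat b\gets\frac1t\sum_ib_i$.
\State \Return $M\widehat b/\widehat a$ (or $0$ if $\widehat a=0$)
\end{algorithmic}
\end{algorithm}

If \FindRates{} exceeds the query bound of Lemma~\ref{lem:find}, evaluated
with $n^d$ in place of $m$, we stop and return $0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Correctness:} If $m=0$, the output is $0$. Let $m\ge1$. A uniform
coloring makes a fixed edge qualify with probability at least $s^{-d}$, so
Line~1 finds an edge with probability at least $0.99$. By
Lemmas~\ref{lem:resample} and~\ref{lem:typical}, $e$ is then typical with
probability at least $0.98$. The conclusion of Lemma~\ref{lem:find} then holds
with probability at least $0.97$. Condition on any such outcome of Lines~1--4.

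Let $\ell>i$. Given the first $i$ iterations, $u_\ell$ is within total
variation distance $100^{-(\ell-i)}$ of uniform, by Lemma~\ref{lem:resample}.
Scores lie in $[0,1]$, so $|\E[(a_i-a)(a_\ell-a)]|\le100^{-(\ell-i)}$.
Therefore
\[
\E[(\widehat a-a)^2]\le\frac1t\Big(1+2\sum_{j\ge1}100^{-j}\Big)\le\frac2t.
\]
The $b_i$ are independent with mean $b$, so $\E[(\widehat b-b)^2]\le1/t$. By
Markov's inequality, with probability at least $0.98$ both $|\widehat a-a|$
and $|\widehat b-b|$ are at most $\eps\tau/4$. Lemma~\ref{lem:scores} then
gives
\[
1-\eps\le\frac{1-\eps/4}{1+\eps/4}\le\frac{M\widehat b/\widehat a}{m}
\le\frac{1+\eps/4}{1-\eps/4}\le1+\eps.
\]
The total failure probability is at most $0.08$.

\textbf{Query Complexity:} Lines~1--3 use $10s^d$ queries, and the loop uses
$5s^d(2d+1)t=O_d(\eps^{-2})$. \FindRates{} uses $O_d(\log\log n)$ queries on
every run, and $O_d(\log\log m)$ on the event above. Since
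$\Lambda=2^{O(d^2)}$, all hidden constants are $2^{O(d^4)}$.
\end{proof}

\section{Hyperedge Estimation with Decision Queries}\label{sec:decision}

Here we prove the upper bound of Theorem~\ref{thm:decision}. All queries are
to \cIS{}. By adding isolated vertices, assume that $n=2^L$.

\subsection{Procedure to list qualifying hyperedges}

\begin{lemma}\label{lem:list}
If $z$ edges qualify for $(X_1,\dots,X_s)$, they can all be listed with
$O_d(1+zL)$ queries in expectation.
\end{lemma}

\begin{proof}
Order $V$ uniformly at random. At level $\ell\in\{0,\dots,L\}$, cut it into
$2^\ell$ equal consecutive blocks. Call a $d$-tuple of level-$\ell$ blocks,
with repetition allowed, \emph{live} if its union $U$ contains a qualifying
edge. The query $(X_1\cap U,\dots,X_s\cap U)$ decides this. Starting at level
$0$, test the $2^d$ children of each live tuple, obtained by choosing one half
of each block. Parents of live tuples are live, so we reach all live tuples of
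level $L$. These are the orderings of the qualifying edges.

Level $\ell$ has $2^{d\ell}$ tuples, and a fixed edge lies in the union of a
fixed tuple with probability at most $(d2^{-\ell})^d$. So each level has at
most $d^dz$ live tuples in expectation.
\end{proof}

\subsection{Procedure to find a coarse estimate}

An edge is \emph{transversal} to disjoint sets $Y_1,\dots,Y_d$ if it meets all
of them. The following test is modeled on \cite{DLM22}. The new part is its
implementation with only $s$ colors, in Lemma~\ref{lem:box}(iii).

\begin{algorithm}[H]
\caption{\BoxTest$(M)$}
\begin{algorithmic}[1]
\Require \cIS{} access to $G$, and a guess $M>0$.
\State Put each vertex in one of $U_1,\dots,U_d$, uniformly and independently.
\For{each $p\in\{1,\frac12,\frac14,\dots,\frac1n\}^d$ with
$\prod_ip_i\le1/M$}
\State For each $i$, form $Y_i$ by keeping each vertex of $U_i$ independently
with probability $p_i$.
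\State Decide whether some edge is transversal to $Y_1,\dots,Y_d$.
\EndFor
\State Accept iff the answer was yes for some $p$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Correctness of \BoxTest]\label{lem:box}
There are constants $C_d\ge1$ and $c_d>0$ such that $\BoxTest(M)$
\begin{enumerate}
\item[(i)] accepts with probability at most $(L+1)^dm/M$;
\item[(ii)] accepts with probability at least $c_d$ if $m\ge C_dM$;
\item[(iii)] can be implemented with $O_d(L^{d+1}n^\beta(1+m/M))$ queries in
expectation.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) There are at most $(L+1)^d$ vectors $p$. For each, a fixed edge is
transversal to $Y_1,\dots,Y_d$ with probability $d!\prod_i(p_i/d)\le1/M$.

(ii) Let $\gamma=d!/d^d$ and $C_d=2(2d)^d/\gamma$. The number $m'\le m$ of
edges transversal to $U_1,\dots,U_d$ has mean $\gamma m$. Hence
$m'\ge\gamma m/2$ with probability at least $\gamma/2$. Fix such a partition,
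and write these edges as tuples $x\in U_1\times\dots\times U_d$. Let
$\pi(v\mid x_{<i})$ be the probability that a uniformly random one has $i$th
vertex $v$, given that it begins with $x_1,\dots,x_{i-1}$. Then
$\prod_i\pi(x_i\mid x_{<i})=1/m'$ for each of the $m'$ edges.

For any prefix, the vertices with $\pi(v\mid x_{<i})<1/(2dn)$ have total
conditional probability at most $1/(2d)$. So for at least $m'/2$ edges $x$,
all $d$ factors are at least $1/(2dn)$. Define the \emph{type} $p$ of such an
edge by rounding each factor up to the nearest of
$1,\frac12,\frac14,\dots,\frac1n$. Each factor is multiplied by at most $2d$,
so $\prod_ip_i\le(2d)^d/m'\le1/M$. Thus the loop considers every type.

Fix $p$, and let $m_p$ edges have type $p$. Realize $Y_i$ as
$\{v\in U_i:\zeta_v\le p_i\}$, with independent uniform $\zeta_v\in[0,1]$. For
$x$ of type $p$, let $\mathcal E_x$ be the event that, for every $i$, $x_i$ is
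the unique $v\in U_i$ with $\zeta_v<\pi(v\mid x_{<i})/2$. This event makes $x$
transversal to $Y_1,\dots,Y_d$. A union bound over the other vertices of each
$U_i$ gives
\[
\Pr[\mathcal E_x]\ge\prod_i\frac{\pi(x_i\mid x_{<i})}{4}=\frac{4^{-d}}{m'}.
\]
The events of two distinct edges are disjoint, as one sees at the first
coordinate where the edges differ. So iteration $p$ answers yes with
probability at least $4^{-d}m_p/m'$. Given the partition, the iterations are
independent, and $\sum_pm_p\ge m'/2$. We may take
$c_d=\frac\gamma2(1-\exp(-4^{-d}/2))$.

(iii) Fix $p$ and relabel so that $p_1\le\dots\le p_d$. Let $J=\{s,\dots,d\}$,
so that $|J|=k$, and let $\bar p=(\prod_{i\in J}p_i)^{1/k}$. For $i\in J$,
assign the vertices of $Y_i$ uniformly and independently to
$t_i=\lceil p_i/\bar p\rceil$ pieces. For each way of choosing one piece from
every $Y_i$, $i\in J$, let $X$ be the union of the chosen pieces. List the
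edges that qualify for $(Y_1,\dots,Y_{s-1},X)$ by Lemma~\ref{lem:list}. Every
transversal edge is in one of these lists, so this implements Line~4.

Let $I=\{i\in J:p_i>\bar p\}$. The number of choices is
\[
\prod_{i\in J}t_i\le2^k\prod_{i\in I}\frac{p_i}{\bar p}
=2^k\prod_{i\in I,\ j\in J\setminus I}\Big(\frac{p_i}{p_j}\Big)^{1/k}
\le2^kn^{|I|(k-|I|)/k}\le2^kn^\beta.
\]
Fix one choice. Over all the randomness, including Line~1, the vertices are
placed independently. A vertex lies in $Y_i$, $i<s$, with probability at most
$p_i\le\bar p$, and in $X$ with probability
$\sum_{i\in J}p_i/(dt_i)\le\bar p$. A qualifying edge has a vertex in each of
$Y_1,\dots,Y_{s-1}$. Summing over the at most $s^d$ ways to place its
vertices, a fixed edge qualifies with probability at most
$s^dp_1\cdots p_{s-1}\bar p^{\,k}\le s^d/M$. Each list therefore costs
$O_d(1+Lm/M)$ queries in expectation. Sum over the choices and over $p$.
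\end{proof}

\begin{lemma}[Coarse estimate]\label{lem:coarse}
There is $\kappa=O_d(L^d)$ such that, for any $X\subseteq V$ and
$\delta\in(0,1/2)$, $O_d(L^{d+3}n^\beta\log(1/\delta))$ queries give an
estimate in $[m(X)/\kappa,\kappa m(X)]$ with probability at least $1-\delta$.
\end{lemma}

\begin{proof}
By intersecting all queries with $X$, we may assume $X=V$. For
$M=n^d,n^d/2,\dots$, while $M\ge1/(2C_d)$, run $\BoxTest(M)$ a sufficiently
large number $O_d(L)$ of times. Say that $M$ passes if at least a $c_d/2$
fraction of the runs accept. Output the first $M$ that passes, or $0$ if none
does. If $m=0$, the output is $0$.

Otherwise let $M^*$ be the guess in $(m/(2C_d),m/C_d]$. There are $O_d(L)$
guesses. By Lemma~\ref{lem:box}, Hoeffding's inequality and a union bound,
with probability at least $0.9$ no $M\ge4(L+1)^dm/c_d$ passes and $M^*$ passes
if reached. The guesses $M\ge M^*$ cost $O_d(L^{d+3}n^\beta)$ queries in
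expectation. Stop at ten times this bound, with output $0$. The success
probability is still at least $0.8$. Take the median of $O(\log(1/\delta))$
independent runs.
\end{proof}

\subsection{Procedure to refine the estimate}

The last step is the halving and importance sampling reduction of
\cite{DLM22}. We include a proof for completeness.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:decision}]
If $\eps<n^{-d}$, query every $d$-set. Otherwise put
$t=\lceil20\cdot4^d\kappa^2L/\eps^2\rceil$. We maintain a list of pairs
$(y_i,X_i)$, initially the single pair $(1,V)$. All its sets have the same
size $x$, and its \emph{value} is $S=\sum_iy_im(X_i)$.

While $x\ge4d$, compute estimates $\widetilde m_i$ of $m(X_i)$ by
Lemma~\ref{lem:coarse}, with $\delta=1/(10tL)$. If all are zero, output $0$.
Otherwise replace the list by $t$ independent pairs, each formed as follows.
Choose $i$ with probability $q_i$ proportional to $y_i\widetilde m_i$, choose
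a uniformly random half $X'$ of $X_i$, and take the pair
\[
\Big(\frac{y_i}{tq_i\sigma},\,X'\Big),\qquad\text{where}\quad
\sigma=\binom{x/2}{d}\Big/\binom xd\ge4^{-d}.
\]
Once $x<4d$, compute $S$ exactly with $O_d(t)$ queries and output it.

For the analysis, replace each failed coarse estimate by the true count. There
are at most $tL$ estimates, so this changes the run with probability at most
$0.1$. Now, if $S>0$, then $q_i\ge y_im(X_i)/(\kappa^2S)$. Each new pair
contributes $S/t$ to the new value $S'$ in expectation, and at most
$4^d\kappa^2S/t$. Given the past, we thus have $\E[S']=S$ and
$\E[S'^2]\le(1+4^d\kappa^2/t)S^2$. After at most $L$ rounds, the output has
mean $m$ and variance at most $(\exp(\eps^2/20)-1)m^2\le\eps^2m^2/10$. By
Chebyshev's inequality, the algorithm succeeds with probability at least
$0.8$.

Since $\log(tL)=O_d(L)$, the number of queries is
$O_d(tL\cdot L^{d+4}n^\beta)=O_d(\eps^{-2}n^\beta L^{3d+6})$.
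\end{proof}

\section{Lower Bounds}\label{sec:lower}

Let $\cU$ be a family of $d$-sets, each of which is an edge independently with
probability $p$. We allow a query to be any $\cQ\subseteq\cU$, answered by a
uniform member of $\cQ\cap E$ or by $\bot$. Such a query simulates a query to
either colorful oracle.

It can be answered by \emph{scanning}: go through $\cQ$ in a fresh uniformly
random order and stop at the first edge. We toss the coin of a $d$-set the
first time it is inspected, and then call the set \emph{exposed}.

\begin{lemma}\label{lem:scan}
An adaptive algorithm with at most $q$ queries exposes at most $q/p$ sets in
expectation.
\end{lemma}

\begin{proof}
Given the past, each toss produces an edge with probability $p$. So the
expected number of exposed edges is $p$ times the expected number of exposed
sets. Each query exposes at most one edge.
\end{proof}

\subsection{Proof of the lower bound for random certificates}

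Fix $\cU$ of size $N$, with $N$ sufficiently large. Consider an algorithm that
solves hyperedge estimation for all $E\subseteq\cU$. We may assume that it
makes exactly $q\ge1$ queries. Theorem~\ref{thm:lower} follows from the next
two lemmas.

\begin{lemma}
$q=\Omega(\min\{\eps^{-2},N\})$.
\end{lemma}

\begin{proof}
The claim is trivial for $\eps>1/100$, and decreasing $\eps$ only makes the
problem harder. So assume $5/\sqrt N\le\eps\le1/100$, and let $p$ be $1/2$ or
$1/2+5\eps$. By Chebyshev's inequality, $|m-pN|\le\eps N$ with probability at
least $0.99$. So, with probability at least $0.65$, the output is within
$2\eps N$ of $pN$ and identifies $p$.

By Lemma~\ref{lem:scan}, scanning uses more than $200q$ tosses with
probability at most $0.01$. Thus $200q$ tosses of a coin suffice to identify
its bias with probability at least $0.64$, in either case. The
Kullback--Leibler divergence between the two coins is $O(\eps^2)$, so
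Pinsker's inequality gives $q=\Omega(\eps^{-2})$.
\end{proof}

\begin{lemma}
$q\ge(1-o(1))\log\log N$.
\end{lemma}

\begin{proof}
Assume $q\le\log\log N$. Put $\lambda=100q^2$ and
$L=\lfloor\log N/(4\log\lambda)\rfloor$. Choose $\ell\in[L]$ uniformly and let
$p=\lambda^{-2\ell}$, so that $pN\ge\sqrt N$. An output \emph{fits} $\ell$ if
it lies in $[pN/3,3pN]$. No output fits two values of $\ell$. Since
$m\in[pN/2,2pN]$ with probability at least $0.99$, the output fits with
probability at least $0.65$. Fix the algorithm's coins so that this remains
true.

We compare transcripts with those of an ideal oracle, as in the $H$-coefficient
method \cite{Pat08}. The ideal oracle knows $p$ and keeps disjoint sets
$A,D\subseteq\cU$, initially empty. On query $\cQ_i$ it forms
$\cQ_i'=\cQ_i\setminus(A\cup D)$.
\begin{itemize}
\item If $p|\cQ_i'|\ge1$, the query is \emph{heavy}. The oracle returns a
uniform member of $\cQ_i'$ and adds it to $A$.
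\item Otherwise the query is \emph{light}. The oracle adds $\cQ_i'$ to $D$ and
returns a uniform member of $\cQ_i\cap A$, or $\bot$ if there is none.
\end{itemize}
An ideal transcript is \emph{clear} if no query has
$1/\lambda<p|\cQ_i'|<\lambda$.

Fix $\ell$ and a clear ideal transcript, with final sets $A$ and $D$. In the
real experiment, condition on $A\subseteq E$ and $D\cap E=\emptyset$. This
event has probability $p^{|A|}(1-p)^{|D|}$, and $|A|$ is the number of heavy
queries. Each light query now gets its recorded answer with the same
probability as in the ideal experiment. Given $E$, each heavy query gets its
recorded answer with probability $1/|\cQ_i\cap E|$, and the conditional mean
of $|\cQ_i\cap E|$ is at most $p|\cQ_i'|+q$. By \eqref{eq:jensen}, the ratio
of the real to the ideal probability of the transcript is at least
\begin{equation}\label{eq:ratio}
\prod_{i\text{ light}}(1-p)^{|\cQ_i'|}
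\prod_{i\text{ heavy}}\frac{p|\cQ_i'|}{p|\cQ_i'|+q}
\ge\Big(1-\frac q\lambda\Big)^q\ge0.99.
\end{equation}

Implement the $i$th choice of the ideal oracle by taking the first eligible
set in a random ordering of $\cU$. Draw these $q$ orderings independently of
each other and of $\ell$, and fix them. A run is then determined by which
queries are heavy. So the runs for all $\ell$ lie in one binary tree of depth
$q$. Each internal node determines $\cQ_i'$, and violates clarity for at most
one $\ell$. Each leaf determines an output, which fits at most one $\ell$.

Hence, with probability at least $1-2^{q+1}/L$, the ideal transcript is clear
and its output does not fit. By \eqref{eq:ratio},
$0.99(1-2^{q+1}/L)\le0.35$. This gives $q\ge\log L-2=(1-o(1))\log\log N$.
\end{proof}

\subsection{Proof of the lower bound for decision queries}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:decision}]
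Let $n$ be large in terms of $d$, and put $r=\lfloor k/2\rfloor$ and
$\Delta=\binom{n-r}{d-r}$. Note that $1\le r<k\le d$. In $G_0$, each $d$-set
is an edge independently with probability $p=1/(100\binom nr)$. Obtain $G_1$
from $G_0$ by adding all $d$-sets that contain an independent, uniformly
random $r$-set $R^*$.

The expected number of edges of $G_0$ is
$\Delta/(100\binom dr)\le\Delta/200$. So $G_0$ has at most $\Delta/2$ edges
with probability at least $0.99$, while $G_1$ has at least $\Delta$. The
output of a correct algorithm is below $2\Delta/3$ with probability at least
$0.65$ on $G_0$, and at most $1/3$ on $G_1$. Run with the same coins, it must
therefore behave differently on the two inputs with probability at least
$0.3$.

Suppose it makes at most $q$ queries. We may assume that no query has an empty
class. Answer the queries on $G_0$ by scanning. Call an $r$-set \emph{covered}
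if it lies in $\bigcup_iX_i$ for some query answered no on $G_0$. If $R^*$ is
not covered, every answer on $G_1$ is the same as on $G_0$.

Put $x=n^{r/k}$. Queries with $|\bigcup_iX_i|\le x$ cover at most $qx^r$ sets.
Suppose that $R$ is covered by a larger query, and relabel so that
$|X_s|>x/s$. Add to $R$ one vertex from each of $X_1,\dots,X_{s-1}$ that it
misses. The resulting set $R'$ satisfies $d-|R'|\ge k-r\ge1$. Adding any
$d-|R'|$ vertices of $X_s\setminus R'$ gives a $d$-set that would qualify.
Since the answer was no, all these sets were exposed. Thus $R$ lies in
$\Omega_d(x^{k-r})$ exposed sets.

Each exposed set contains at most $2^d$ sets of size $r$. By
Lemma~\ref{lem:scan}, the expected number of exposed sets is at most
$100qn^r=100qx^k$. So the expected number of covered $r$-sets is $O_d(qx^r)$.
As $R^*$ is independent of the run on $G_0$,
\[
0.3\le\Pr[R^*\text{ is covered}]=O_d(qx^r/n^r)=O_d\big(qn^{-r(k-r)/k}\big).
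\]
Since $r(k-r)=\lfloor k^2/4\rfloor$, we conclude that $q=\Omega_d(n^\beta)$.
\end{proof}

\section{Discussion and Applications}\label{sec:applications}

In \cite{CDGM26b}, almost-uniform sampling is derived from counting, at a cost
of $\widetilde O_d(\eps^{-2}\log^{11}n\log\log n)$ \cISC{} queries.
Lemma~\ref{lem:resample} gives a direct and cheaper sampler.

\begin{corollary}
Let $1\le s\le d$, $m\ge1$ and $\eps\in(0,1/3)$. With
$O(s^d\log(n^d/\eps))$ \cISC{} queries in expectation, one can sample from a
distribution on $E$ in which every edge has probability between
$\frac1{(1+\eps)m}$ and $\frac{1+\eps}m$. Total variation distance $\eps$ from
uniform is achieved with $O(s^d\log(1/\eps))$ queries in expectation.
\end{corollary}

\begin{proof}
Query uniform colorings until an edge appears, which takes at most $s^d$
queries in expectation. Then apply $\Resample(V,\cdot)$ $t$ times. By
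Lemma~\ref{lem:resample}, the result is within total variation distance
$100^{-t}$ of uniform. This gives the second claim. For the first, choose $t$
with $100^{-t}\le\eps/(2n^d)$, so that each probability is within $\eps/(2m)$
of $1/m$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For fixed $d$, hyperedge estimation with random certificates has query
complexity $\Theta_d(\log\log n+\min\{\eps^{-2},n^d\})$ at every level of the
colorful hierarchy. With decision queries, the exponent of $n$ is
$\lfloor k^2/4\rfloor/k$, where $k=d-s+1$. For $s<d$ and constant $\eps$, the
gap between the two oracles is therefore doubly exponential.

Two questions remain. Can the factor $2^{O(d^4)}$ in Theorem~\ref{thm:main} be
reduced to $2^{O(d)}$, or to a polynomial in $d$ when $s=1$? And what are the
optimal logarithmic factors and dependence on $\eps$ in
Theorem~\ref{thm:decision}?

\appendix

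\section{Noisy Search}\label{app:search}

\begin{proof}[Proof of Lemma~\ref{lem:search}]
We walk on a tree whose nodes are labeled by intervals of integers. The root
is $[1,\infty)$. The node $[2^i,\infty)$ has children $[2^i,2^{i+1})$ and
$[2^{i+1},\infty)$. A finite interval with more than one element has its two
halves as children. Below each singleton $\{y\}$, attach a path of
$\ell_y=\lceil\log_3(y(y+1)/\delta)\rceil$ further nodes with the same label.
The last of these is the \emph{terminal} of $y$.

Start at the root. At a node labeled $I$, test whether $x\in I$ with at most
two questions; at the root no question is needed. If the test fails, move to
the parent. Otherwise move to a child, using one more question if there are
two children. On reaching the terminal of $y$, output $y$.

Let $D_t$ be the distance to the terminal of $x$ after $t$ steps. Each step
changes it by $\pm1$, and decreases it if all answers in that step are
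correct. Given the past, this has probability at least $3/4$. So the expected
number of steps is at most $2D_0=O(\log(2x/\delta))$. Also
$\frac34\cdot\frac13+\frac14\cdot3=1$, so $3^{D_t}$ is a nonnegative
supermartingale.

To output $y\ne x$, the walk must increase its distance by $\ell_y$ after it
first reaches a node labeled $\{y\}$. By the maximal inequality for
nonnegative supermartingales, this has probability at most
$3^{-\ell_y}\le\delta/(y(y+1))$. These bounds sum to at most $\delta$.
\end{proof}

\end{document}
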